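\documentclass[11pt,a4paper,reqno]{amsproc}

\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Szeg\H{o}-type asymptotics for the massless Dirac operator]{A short proof of the enhanced Szeg\H{o}-type asymptotics for the free massless Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

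\begin{abstract}
We study the zero-energy Fermi projection of the free massless Dirac operator in dimension $d\geq2$, smoothly cut off at high momenta and restricted to a large cube. Bollmann found the first $d$ terms of its Szeg\H{o}-type asymptotics for entire test functions, and the subsequent logarithmic term for polynomials of degree at most three. We derive both results from one localisation estimate and a scaling argument. The same proof gives the logarithmic term for all entire test functions, together with a constant term and a remainder that decays like a power of the side length.
\end{abstract}

\maketitle

\section{Introduction}

Szeg\H{o}'s theorem on Toeplitz determinants \cite{Szego} and its continuum version by Kac \cite{Kac} are the prototypes of the following problem. Given a Fourier multiplier $\Op(a)$ on $L^2(\R^d)$, a bounded set $\Lambda$ with dilates $\Lambda_L:=L\Lambda$, and a test function $g$ with $g(0)=0$, expand
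\begin{equation}\label{intro-trace}
\tr\big[g\big(\one_{\Lambda_L}\Op(a)\one_{\Lambda_L}\big)\big]
\end{equation}
as $L\to\infty$. If the symbol $a$ and the boundary of $\Lambda$ are smooth, there is a complete expansion in descending powers of $L$, due to Widom \cite{Widom85}. For sufficiently smooth symbols on cubes \cite{Dietlein} and on polygons \cite{Pfirsch}, the expansion stops at the constant term. A jump of $a$ across a hypersurface raises the order of the second term from $L^{d-1}$ to $L^{d-1}\log L$. This is the Widom--Sobolev formula \cite{Widom82,Sobolev}, which also holds for matrix-valued symbols \cite{BM1}.

The Fermi projection of the massless Dirac operator at energy zero lies between these cases, since its symbol is singular at just one point. For $d\geq2$ the term of order $L^{d-1}$ is not enhanced \cite{BM2,FLS}. The physics literature instead predicts a term of order $\log L$ caused by the corners of $\Lambda$; see \cite{CHL} for entanglement entropies and \cite{Wu} for recent work on charge fluctuations.

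The closest earlier work is that of Bollmann \cite{Bollmann}; see also the thesis \cite{Thesis}. For a cube and a regularised Fermi projection, he proved two theorems. If $g$ is entire, then \eqref{intro-trace} equals a polynomial in $L$ of degree at most $d$, up to an error $O(\log L)$ whose implied constant does not depend on the regularisation. If $g$ is a polynomial of degree at most three, then this error is an identified multiple of $\log L$ plus $O(1)$. He expected the logarithmic term to exist, with error $o(\log L)$, for general analytic $g$ \cite[Sec.~1]{Bollmann}. We know of no other proof of these theorems.

The purpose of this article is to give a short proof of both. It makes no distinction between test functions, and so it also establishes the expected formula, in the sharper form
\begin{equation}\label{intro-result}
\sum_{m=0}^{d-1}(2L)^{d-m}A_{m}+2^d\,W\log L+\mathrm{const}+O(L^{-s}),\qquad 0<s<\tfrac12 .
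\end{equation}

The proof in \cite{Bollmann} has four stages: Hilbert--Schmidt estimates on nested regions bounded by graphs of power functions, a multiscale trace-norm bound in momentum space, a commutation of the regularisation through all spatial projections, and a local asymptotic formula. We replace these by one estimate at unit scale, Theorem~\ref{thm-loc}. It says that changing the domain at distance at least one from a bounded set changes the trace over that set by a bounded amount, and that this amount converges at a power rate when the regularisation is removed. To prove it, we split the operator into a part of finite range, which cannot detect the change of domain, and a part which is locally trace class.

We then cut the cube into dyadic shells around its faces and rescale each shell to unit size. For faces of positive dimension the shells produce a convergent geometric series. For a vertex all shells give asymptotically the same contribution, and their number produces the logarithm.

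Several ingredients are borrowed. The reduction to a localisation estimate and an inclusion--exclusion over faces goes back to Dietlein \cite{Dietlein}. We use the inclusion--exclusion, and the pairing of its terms, in the form given in \cite[Sec.~3]{Bollmann}. A precursor of the boundedness part of Theorem~\ref{thm-loc}, which also uses steps of length proportional to $1/p$ for the $p$th power, is in \cite[Sec.~3.3]{Bollmann}. Our splitting is the usual way of making a pseudo-differential operator properly supported, and we use it in the spirit of the finite-propagation method of \cite{CGT}. That a kernel homogeneous of degree $-d$ generates the logarithm is the mechanism of \cite{Widom82} and \cite[Sec.~6]{Bollmann}. No result of \cite{Bollmann} or \cite{Dietlein} is used in the proofs.

Section~\ref{sec-prelim} contains the setting and the main theorem. We prove the localisation estimate in Section~\ref{sec-loc}. We obtain the powers of $L$ in Section~\ref{sec-higher} and the logarithm in Section~\ref{sec-log}.

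\section{Preliminaries and main result}\label{sec-prelim}

\subsection{The free massless Dirac operator}

Let $d\geq2$ and $n:=2^{\lfloor(d+1)/2\rfloor}$. Let $\alpha_1,\dots,\alpha_d,\beta$ be the Dirac matrices: they are Hermitian $n\times n$ matrices, any two of them anti-commute, and each has square $1$. The matrix $\beta$, which would carry the mass, enters only in Lemma~\ref{lem-sym}.

For a symbol $a:\R^d\to\C^{n\times n}$, we write $\Op(a)$ for the corresponding Fourier multiplier on $L^2:=L^2(\R^d)\otimes\C^n$. We write $\one_\Omega$ for multiplication by the indicator function of $\Omega\subseteq\R^d$. The massless Dirac operator has the symbol $D(\xi):=\sum_{k=1}^d\alpha_k\xi_k$. Its negative spectral subspace is the range of the orthogonal projection $\Op(\cD)$, where
\[
\cD(\xi):=\frac12\Big(1-\frac{D(\xi)}{|\xi|}\Big),\qquad \xi\neq0 .
\]
By the formula for the Riesz transforms \cite[Ch.~III, \S1]{Stein}, the convolution kernel of $\Op(\cD)$ agrees away from the origin with
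\begin{equation}\label{riesz}
K_0(x):=\frac{\Gamma(\frac{d+1}2)}{2\ii\,\pi^{(d+1)/2}}\,\frac{D(x)}{|x|^{d+1}} .
\end{equation}

Fix a monotone function $\varphi\in C^\infty(\R)$ which vanishes on $\left]-\infty,-1\right]$ and equals $1$ on $\R_+:=\left[0,\infty\right[$. For $b\geq0$, the regularised Fermi projection is $\Op(\psi^{(b)}\cD)$, where $\psi^{(b)}(\xi):=\varphi(b-|\xi|)$. We only use that $\psi:=\psi^{(b)}\in C_c^\infty(\R^d)$ is real and radial with $\psi(0)=1$.

We need two standard facts about the trace class, whose norm we denote by $\|\cdot\|_1$. First, if $f$ and $w$ are functions whose $L^2$-norms over the cubes $j+[0,1]^d$, $j\in\Z^d$, are summable, then $\Op(f)w$ is trace class. This is the Birman--Solomyak criterion \cite[Thm.~4.5]{Simon}. We apply it to $\jb{\xi}^{-d-1}$, where $\jb\xi:=(1+|\xi|^2)^{1/2}$, and to the indicator function of a bounded measurable set $B$. It follows that, for every symbol $f$,
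\begin{equation}\label{trace-class}
\|\Op(f)\one_B\|_1\leq C_B\sup_{\xi}\,\jb\xi^{d+1}|f(\xi)| .
\end{equation}
Second, let $U\subseteq\R^d$ be open and let $T$ be a trace-class operator on $L^2(U)\otimes\C^n$ whose kernel is continuous on $U\times U$. Then, by \cite{Brislawn},
\begin{equation}\label{diagonal}
\tr T=\int_U\tr_{\C^n}[T(x,x)]\dd x ,
\end{equation}
and the integral converges absolutely.

\subsection{Main result}

Throughout, $g(z)=\sum_{p\geq1}\omega_pz^p$ is an entire function, $\Lambda:=[0,2]^d$ and $\Lambda_L=[0,2L]^d$. For $I\subseteq\{1,\dots,d\}$ we put
\[
\Omega_I:=\{x\in\R^d:\ x_j\geq0\text{ for all }j\in I\}.
\]
The coefficients are the same as in \cite[Sec.~2.2]{Bollmann}. For $0\leq m\leq d-1$ let
\begin{equation}\label{def-A}
A_{m,g,b}:=\lim_{L\to\infty}\tr\Big[\sum_{k=0}^mc_{k,m}\one_{[0,L]^m\times[0,1]^{d-m}}\,g(X_{m,k,b})\Big],
\end{equation}
where $c_{k,m}:=(-1)^k2^m\binom dm\binom mk$ and $X_{m,k,b}:=\one_{\Omega}\Op(\psi^{(b)}\cD)\one_{\Omega}$ with $\Omega=\R_+^{m-k}\times\R^{d-m+k}$. The logarithmic term is described by the operator
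\begin{equation}\label{def-vertex}
\Op(\cD)_g:=\sum_{I\subseteq\{1,\dots,d\}}(-1)^{d-|I|}\,g\big(\one_{\Omega_I}\Op(\cD)\one_{\Omega_I}\big),
\end{equation}
which contains no regularisation. Finally, let $\cO:=\left]0,\infty\right[^{\,d}$ and $S^{d-1}_+:=\{y\in\cO:|y|=1\}$.

\begin{thm}\label{thm-main}
Let $g$ be entire with $g(0)=0$, and let $b\geq0$. Then the limits \eqref{def-A} exist. The operator $\Op(\cD)_g$ has a continuous integral kernel $K_g$ on $\cO\times\cO$, and the surface integral
\begin{equation}\label{def-W}
W_g:=\int_{S^{d-1}_+}\tr_{\C^n}[K_g(y,y)]\dd y
\end{equation}
converges absolutely. There is a number $C_{g,b}\in\C$ such that, for every $s\in\left]0,\frac12\right[$,
\begin{equation}\label{main}
\tr\big[g\big(\one_{\Lambda_L}\Op(\psi^{(b)}\cD)\one_{\Lambda_L}\big)\big]
=\sum_{m=0}^{d-1}(2L)^{d-m}A_{m,g,b}+2^d\,W_g\log L+C_{g,b}+O(L^{-s})
\end{equation}
as $L\to\infty$.
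\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item The last three terms in \eqref{main} are together bounded in modulus by $(2^d|W_g|+1)\log L$ for large $L$, and $W_g$ does not depend on $b$. This is the first theorem of \cite[Sec.~2.2]{Bollmann}. Here, as there, how large $L$ must be may depend on $b$.
\item The second theorem of \cite[Sec.~2.2]{Bollmann} is \eqref{main} for polynomials of degree at most three, with $O(1)$ in place of $C_{g,b}+O(L^{-s})$.
\item The proof uses the power series of $g$. Like \cite{Bollmann}, it does not cover the entropy functions.
\end{enumerate}
\end{rem}

From now on $g$, $\psi$ and $s\in\left]0,\frac12\right[$ are fixed. The letter $C$ denotes constants which depend only on these data and on $d$, and which may change from line to line. The same applies to the constants implied by $O(\cdot)$.

\section{Localisation in position space}\label{sec-loc}

\subsection{Scaling and the localisation estimate}

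For $r\in[1,\infty]$ and measurable $\Omega\subseteq\R^d$ we define
\[
a_r(\xi):=\psi(\xi/r)\,\cD(\xi),\qquad X_r:=\Op(a_r),\qquad G_r(\Omega):=g(\one_\Omega X_r\one_\Omega).
\]
Thus $X_1$ is the regularised Fermi projection and $X_\infty=\Op(\cD)$. Let $r<\infty$ and let $E$ be bounded and measurable. By \eqref{trace-class}, the operator $X_r\one_E$ and its adjoint $\one_EX_r$ are trace class. Since $g(0)=0$, the local trace
\[
\tau_r(\Omega,E):=\tr[G_r(\Omega)\one_E]=\tr[\one_EG_r(\Omega)]
\]
is well defined. As a function of $E$, it is a complex measure on every bounded set, and it vanishes on Lebesgue null sets.

\begin{lem}\label{lem-sym}
For $1\leq r<\infty$ and every isometry $R$ of $\R^d$,
\[
\tau_1(r\Omega,rE)=\tau_r(\Omega,E)=\tau_r(R\Omega,RE).
\]
\end{lem}

\begin{proof}
We have $a_r(\xi)=a_1(\xi/r)$, because $\cD$ is homogeneous of degree zero. Hence conjugation by the unitary dilation $u\mapsto r^{d/2}u(r\,\cdot)$ maps $X_1$ to $X_r$ and $\one_{r\Omega}$ to $\one_\Omega$. This gives the first equality.

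The second is clear for translations, so it suffices to treat a reflection $R\xi=\xi-2(v\cdot\xi)v$ with $|v|=1$. The anti-commutation relations give $D(v)D(\xi)D(v)=-D(R\xi)$. The unitary matrix $\Gamma:=\beta D(v)$ therefore satisfies $\Gamma D(R\xi)\Gamma^*=D(\xi)$. As $\psi$ is radial, conjugation by $u\mapsto\Gamma u(R\,\cdot)$ fixes $X_r$, and it maps $\one_\Omega$ to $\one_{R\Omega}$.
\end{proof}

A \emph{box} is a product of $d$ intervals, which may be unbounded. The following theorem is the central estimate of this article.

\begin{thm}\label{thm-loc}
Let $E\subseteq\Omega\subseteq\Omega'$ be boxes with $E\subseteq[0,2]^d$ and $\dist(E,\Omega'\setminus\Omega)\geq1$. Then
\[
\Delta_r:=\big(G_r(\Omega)-G_r(\Omega')\big)\one_E
\]
is trace class for all $r\in[1,\infty]$, and
\[
\|\Delta_r\|_1\leq C,\qquad |\tr\Delta_r-\tr\Delta_\infty|\leq Cr^{-s}.
\]
The constant $C$ does not depend on $r$ or on the boxes.
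\end{thm}

\subsection{Two auxiliary lemmas}

Let $\jb\nabla^s:=\Op(\jb\xi^s)$, and let $H^s$ be the Sobolev space with norm $\|\jb\nabla^su\|_{L^2}$. A Fourier multiplier has the same operator norm on $H^s$ as on $L^2$. The first lemma is classical \cite{Strichartz}; we include a proof because it is short.

\begin{lem}\label{lem-box}
For every box $\Omega$ we have $\|\one_\Omega\|_{H^s\to H^s}\leq C$.
\end{lem}

\begin{proof}
A box is an intersection of at most $2d$ half-spaces, so by Euclidean invariance we may take $\Omega=\{x_1>0\}$. In momentum space, $\one_\Omega$ is then a linear combination of the identity and the Hilbert transform $\mathsf H$ in the variable $\xi_1$. The weight $\jb\xi^{2s}$ is comparable to $|\xi_1|^{2s}+\jb{(\xi_2,\dots,\xi_d)}^{2s}$. It is therefore enough to show that $|t|^s\mathsf H|t|^{-s}-\mathsf H$ is bounded on $L^2(\R)$. The modulus of its kernel is
\[
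q(t,t')=\frac{\big||t/t'|^s-1\big|}{\pi|t-t'|} .
\]
We have $q(\lambda t,\lambda t')=|\lambda|^{-1}q(t,t')$ for $\lambda\neq0$, and $\int_\R\big(q(1,t)+q(t,1)\big)|t|^{-1/2}\dd t<\infty$ because $s<\frac12$. Schur's test with the weight $|t|^{-1/2}$ gives the claim.
\end{proof}

The second lemma splits $X_r$ into a near part $N_r$ and a far part $F_r$. We set $B:=[-1,3]^d$ and $M:=2d+4$.

\begin{lem}\label{lem-split}
For every $p\in\N$ there are Fourier multipliers $N_r$ and $F_r$, $r\in[1,\infty]$, with $X_r=N_r+F_r$ and the following properties. The constants do not depend on $p$ or $r$.
\begin{enumerate}[\upshape(a)]
\item If $u\in L^2$ vanishes outside a compact set $S$, then $N_ru$ vanishes outside $\{x:\dist(x,S)\leq\frac1{2p}\}$.
\item $\|X_r\|+\|N_r\|\leq C$ and $\|X_r-X_\infty\|_{H^s\to L^2}+\|N_r-N_\infty\|_{H^s\to L^2}\leq Cp\,r^{-s}$.
\item $\|\jb\nabla^sF_r\one_B\|_1\leq Cp^M$ and $\|(F_r-F_\infty)\one_B\|_1\leq Cp^Mr^{-s}$.
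\end{enumerate}
\end{lem}

\begin{proof}
Fix $\theta\in C_c^\infty(\R^d)$, supported in $\{|x|\leq\frac12\}$ and equal to $1$ near the origin. Write $\theta(x)=\int e^{\ii x\cdot\zeta}\eta(\zeta)\dd\zeta$. Then $\eta$ is a Schwartz function with integral $1$, and all its moments of positive order vanish. We define
\[
\nu_r(\xi):=\int_{\R^d}a_r(\xi-p\zeta)\,\eta(\zeta)\dd\zeta,\qquad f_r:=a_r-\nu_r,
\]
and $N_r:=\Op(\nu_r)$, $F_r:=\Op(f_r)$.

(a) The distributional convolution kernel of $N_r$ is that of $X_r$ multiplied by $\theta(px)$. It is supported in $\{|x|\leq\frac1{2p}\}$.

(b) Clearly $|a_r|+|\nu_r|\leq C$. Since $\psi(0)=1$, we have $|a_r(\xi)-a_\infty(\xi)|\leq C|\xi|/r$. Inserting this into the definition of $\nu_r$, we obtain
\begin{equation}\label{symbol-diff}
|a_r(\xi)-a_\infty(\xi)|+|\nu_r(\xi)-\nu_\infty(\xi)|\leq C\min\{1,\,p\jb\xi/r\}.
\end{equation}
The right-hand side is at most $Cp\jb\xi^sr^{-s}$, which proves (b).

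(c) For $|\gamma|\leq M$ and $\xi\neq0$ we have $|\partial^\gamma a_r(\xi)|\leq C|\xi|^{-|\gamma|}$. Indeed, these bounds hold for $a_1$ and $a_\infty$, and they are invariant under dilations. Consequently, for all $\xi\neq0$ and $w\neq-\xi$,
\[
\Big|a_r(\xi+w)-\sum_{|\gamma|<M}\frac{w^\gamma}{\gamma!}\,\partial^\gamma a_r(\xi)\Big|\leq C\,\frac{|w|^M}{|\xi|^M}.
\]
For $|w|\leq|\xi|/2$ this is Taylor's theorem. For $|w|>|\xi|/2$ each term on the left obeys the bound separately. We put $w=-p\zeta$ and integrate against $\eta(\zeta)$. The terms with $\gamma\neq0$ drop out, and we get $|f_r(\xi)|\leq Cp^M|\xi|^{-M}$. As also $|f_r|\leq C$,
\begin{equation}\label{far-decay}
|f_r(\xi)|\leq Cp^M\jb\xi^{-M}.
\end{equation}
A weighted geometric mean of \eqref{symbol-diff} and \eqref{far-decay} gives
\begin{equation}\label{far-diff}
|f_r(\xi)-f_\infty(\xi)|\leq C\big(p\jb\xi/r\big)^s\big(p^M\jb\xi^{-M}\big)^{1-s}\leq Cp^Mr^{-s}\jb\xi^{-d-1},
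\end{equation}
since $M(1-s)-s>d+1$. Now (c) follows from \eqref{far-decay}, \eqref{far-diff} and \eqref{trace-class}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-loc}}

\begin{proof}[Proof of Theorem \ref{thm-loc}]
It suffices to prove both bounds for $g(z)=z^p$ with a constant of the form $C^p$, because $\sum_p|\omega_p|C^p<\infty$ for an entire function. Let $P:=\one_\Omega$ and $P':=\one_{\Omega'}$, and take the splitting of Lemma~\ref{lem-split} for this $p$. Since $E\subseteq\Omega$,
\[
\Delta_r=(PX_r)^p\one_E-(P'X_r)^p\one_E .
\]
The closed $\frac12$-neighbourhood of $E$ lies in $B$, and $\Omega$ and $\Omega'$ agree on it. By Lemma~\ref{lem-split}(a), $p$ applications of $N_r$ cannot move the support of a function from $E$ to outside this neighbourhood. Hence
\begin{equation}\label{finite-range}
(PN_r)^k\one_E=(P'N_r)^k\one_E=\one_B(PN_r)^k\one_E,\qquad 0\leq k\leq p.
\end{equation}
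Replacing the factors $X_r$ by $N_r$ one at a time, we find
\begin{equation}\label{telescope}
(PX_r)^p\one_E=(PN_r)^p\one_E+\sum_{k=0}^{p-1}(PX_r)^{p-1-k}P\,(F_r\one_B)\,(PN_r)^k\one_E ,
\end{equation}
and likewise for $P'$. When we subtract the two identities, the first terms on the right cancel by \eqref{finite-range}. Each of the remaining $2p$ terms contains the trace-class factor $F_r\one_B$. Thus $\|\Delta_r\|_1\leq C^p$ by Lemma~\ref{lem-split}(b) and (c).

By cyclicity, the $k$th summand in \eqref{telescope} has the trace $\tr[Z_rF_r\one_B]$, where
\[
Z_r:=(PN_r)^k\one_E(PX_r)^{p-1-k}P
\]
is a product of $2p$ factors. Each factor has norm at most $C$ on $L^2$ and on $H^s$, by Lemmas~\ref{lem-box} and~\ref{lem-split}(b). We write $Z_r-Z_\infty$ as a telescoping sum of $p-1$ products, each containing one difference $X_r-X_\infty$ or $N_r-N_\infty$. We estimate the factors to the right of the difference on $H^s$, the difference itself from $H^s$ to $L^2$, and the factors to its left on $L^2$. This gives $\|Z_r-Z_\infty\|_{H^s\to L^2}\leq C^pr^{-s}$. With Lemma~\ref{lem-split}(c) we conclude that
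\begin{multline*}
\big|\tr[Z_rF_r\one_B]-\tr[Z_\infty F_\infty\one_B]\big|\\
\leq\|Z_r\|\,\|(F_r-F_\infty)\one_B\|_1+\|Z_r-Z_\infty\|_{H^s\to L^2}\,\|\jb\nabla^sF_\infty\one_B\|_1\leq C^pr^{-s}.
\end{multline*}
The same holds with $P'$ in place of $P$. Summing the $2p$ terms proves the second bound.
\end{proof}

\section{Higher-order terms}\label{sec-higher}

\subsection{Decomposition of the cube}

For $J\subseteq\{1,\dots,d\}$ and $r\in[1,\infty]$ we define
\[
V_{J,r}:=\sum_{I\subseteq J}(-1)^{|J|-|I|}\,G_r(\Omega_I),
\]
and we write $V_{m,r}$ when $J=\{1,\dots,m\}$. In particular, $V_{d,\infty}=\Op(\cD)_g$. By inclusion--exclusion,
\begin{equation}\label{incl-excl}
G_r(\R_+^d)=\sum_{J\subseteq\{1,\dots,d\}}V_{J,r}.
\end{equation}
The contribution of a face of codimension $m\in\{0,\dots,d\}$ is measured by
\[
\Phi_m(L):=\tr\big[V_{m,1}\one_{[0,L]^m\times[0,1]^{d-m}}\big].
\]
By Lemma~\ref{lem-sym}, the map $S\mapsto\tr[V_{m,1}\one_{[0,L]^m\times S}]$ is a translation-invariant complex measure on the bounded Borel subsets of $\R^{d-m}$. It is therefore a multiple of Lebesgue measure, so that
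\begin{equation}\label{stretch}
\tr\big[V_{m,1}\one_{[0,L]^m\times[0,\ell]^{d-m}}\big]=\ell^{\,d-m}\,\Phi_m(L),\qquad L,\ell>0 .
\end{equation}

\begin{lem}\label{lem-cube}
There is a number $c\in\C$ such that, for $L\geq1$,
\[
\tr G_1(\Lambda_L)=2^d\sum_{m=0}^d\binom dmL^{d-m}\,\Phi_m(L)+c+O(L^{-s}).
\]
\end{lem}

\begin{proof}
The cube $\Lambda$ consists of $2^d$ unit cubes, each an image of $E:=[0,1]^d$ under a symmetry of $\Lambda$. By $g(0)=0$ and Lemma~\ref{lem-sym},
\[
\tr G_1(\Lambda_L)=\tau_L(\Lambda,\Lambda)=2^d\,\tau_L(\Lambda,E).
\]
Theorem~\ref{thm-loc} with $\Omega=\Lambda$, $\Omega'=\R^d_+$ and $r=L$ shows that $\tau_L(\Lambda,E)-\tau_L(\R_+^d,E)$ is a constant plus $O(L^{-s})$. Finally, by scaling, \eqref{incl-excl}, invariance under permutations of the coordinates, and \eqref{stretch},
\[
\tau_L(\R_+^d,E)=\tau_1\big(\R_+^d,[0,L]^d\big)=\sum_J\tr\big[V_{J,1}\one_{[0,L]^d}\big]=\sum_{m=0}^d\binom dmL^{d-m}\,\Phi_m(L).\qedhere
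\]
\end{proof}

\subsection{Dyadic shells}

For $1\leq m\leq d$ and $1<t\leq2$ we consider the shell
\[
\Sigma_{m,t}:=\big([0,t]^m\setminus[0,1]^m\big)\times[0,1]^{d-m}.
\]

\begin{lem}\label{lem-shell}
The operator $V_{m,\infty}\one_{\Sigma_{m,t}}$ is trace class. Its trace $\sigma_m(t)$ satisfies $|\sigma_m(t)|\leq C$ and
\begin{equation}\label{shell}
\big|r^{d-m}\big(\Phi_m(tr)-\Phi_m(r)\big)-\sigma_m(t)\big|\leq Cr^{-s}
\end{equation}
for all $1\leq r<\infty$ and $1<t\leq2$.
\end{lem}

\begin{proof}
The sets $\Omega_I$ are invariant under dilations. Hence \eqref{stretch} and Lemma~\ref{lem-sym} give
\[
r^{d-m}\big(\Phi_m(tr)-\Phi_m(r)\big)=\tr\big[V_{m,1}\one_{r\Sigma_{m,t}}\big]=\tr\big[V_{m,r}\one_{\Sigma_{m,t}}\big].
\]
The shell is the disjoint union of the boxes
\[
E_j:=[0,1]^{j-1}\times\left]1,t\right]\times[0,t]^{m-j}\times[0,1]^{d-m},\qquad 1\leq j\leq m.
\]
On $E_j$ we pair each index set $I\not\ni j$ with $I\cup\{j\}$. For all $r\in[1,\infty]$ this gives
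\[
V_{m,r}\one_{E_j}=\sum_{I\subseteq\{1,\dots,m\}\setminus\{j\}}(-1)^{m-1-|I|}\big(G_r(\Omega_{I\cup\{j\}})-G_r(\Omega_I)\big)\one_{E_j}.
\]
We have $x_j>1$ on $E_j$ and $x_j<0$ on $\Omega_I\setminus\Omega_{I\cup\{j\}}$. So Theorem~\ref{thm-loc} applies to every summand, and all claims follow.
\end{proof}

For $m<d$ the increments in \eqref{shell} are summable over dyadic scales.

\begin{lem}\label{lem-faces}
Let $0\leq m\leq d-1$. Then the limit \eqref{def-A} exists, and there is a number $c_m\in\C$ such that, for $L\geq1$,
\[
2^d\binom dmL^{d-m}\,\Phi_m(L)=(2L)^{d-m}A_{m,g,b}+c_m+O(L^{-s}).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem-sym}, applied to permutations of the first $m$ coordinates, the $\binom mk$ sets $I$ with $|I|=m-k$ contribute equally to $\Phi_m(L)$. Thus the trace in \eqref{def-A} equals $2^m\binom dm\Phi_m(L)$. For $m=0$ it does not depend on $L$, and we are done.

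Let $m\geq1$. By Lemma~\ref{lem-shell} we have $|\Phi_m(tr)-\Phi_m(r)|\leq Cr^{m-d}$. Given $L'>L\geq1$, choose $k$ with $2^kL<L'\leq2^{k+1}L$ and sum this bound along the chain
\begin{equation}\label{chain}
L,\ 2L,\ \dots,\ 2^kL,\ L'.
\end{equation}
We get $|\Phi_m(L')-\Phi_m(L)|\leq CL^{m-d}$. Hence $\Phi_m$ has a limit $\Phi_m(\infty)$, and $A_{m,g,b}=2^m\binom dm\Phi_m(\infty)$. Using \eqref{shell} with $t=2$ and $r=2^kL$, we obtain
\[
L^{d-m}\big(\Phi_m(\infty)-\Phi_m(L)\big)=\sum_{k=0}^\infty2^{-k(d-m)}\big(\sigma_m(2)+O(L^{-s})\big)=\frac{\sigma_m(2)}{1-2^{m-d}}+O(L^{-s}).
\]
Multiplication by $2^d\binom dm$ completes the proof.
\end{proof}

\section{The logarithmic term}\label{sec-log}

It remains to treat $m=d$. For this we express $\sigma_d(t)$ through the kernel of $\Op(\cD)_g$.

\subsection{Integral kernel properties}

\begin{lem}\label{lem-kernel}
On $\cO\times\cO$, the operator $\Op(\cD)_g$ has a continuous integral kernel $K_g$, and $K_g(\lambda x,\lambda y)=\lambda^{-d}K_g(x,y)$ for all $\lambda>0$.
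\end{lem}

\begin{proof}
Fix $I\subseteq\{1,\dots,d\}$ and put
\[
\Pi:=\Op(\cD),\quad P:=\one_{\Omega_I},\quad Q:=1-P,\quad T:=P\Pi P,\quad Y:=Q\Pi P .
\]
From $\Pi^2=\Pi$ we get $Y^*Y=T(1-T)$ and $YT=(1-Q\Pi Q)Y$. Since $g(0)=0$, there is an entire function $h$ with $g(z)=g(1)z+z(1-z)h(z)$. Therefore
\begin{equation}\label{two-proj}
g(T)=g(1)\,T+Y^*\,h(1-Q\Pi Q)\,Y .
\end{equation}
The compression $\one_\cO T\one_\cO=\one_\cO\Pi\one_\cO$ does not depend on $I$. So on $\cO\times\cO$ the first term of \eqref{two-proj} cancels in the alternating sum \eqref{def-vertex}.

For the second term, define $\kappa_y:\C^n\to L^2$ for $y\in\cO$ by
\[
(\kappa_ye)(z):=1_{\R^d\setminus\Omega_I}(z)\,K_0(z-y)\,e .
\]
If $y$ stays in a compact subset of $\cO$ and $z\notin\Omega_I$, then $|K_0(z-y)|$ is bounded by a fixed multiple of the square-integrable function $\jb z^{-d}$, see \eqref{riesz}. By dominated convergence, $y\mapsto\kappa_y$ is norm continuous. For $u\in C_c^\infty(\cO)\otimes\C^n$ we have $Yu=\int\kappa_yu(y)\dd y$. Hence the second term of \eqref{two-proj} has the continuous kernel $\kappa_x^*\,h(1-Q\Pi Q)\,\kappa_y$ on $\cO\times\cO$.

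Finally, $\Pi$ and all $\one_{\Omega_I}$ commute with the unitary dilations, and so does $\Op(\cD)_g$. For a continuous kernel this implies the stated homogeneity.
\end{proof}

\subsection{The contribution of a vertex}

\begin{lem}\label{lem-vertex}
The integral \eqref{def-W} converges absolutely, and there is a number $c_d\in\C$ such that, for $L\geq1$,
\[
\Phi_d(L)=W_g\log L+c_d+O(L^{-s}).
\]
\end{lem}

\begin{proof}
Let $1<t\leq2$. The interior of $\Sigma_{d,t}$ lies in $\cO$ and differs from $\Sigma_{d,t}$ by a null set. The compression of $V_{d,\infty}=\Op(\cD)_g$ to this interior is trace class by Lemma~\ref{lem-shell}, and it has the continuous kernel $K_g$. By \eqref{diagonal}, the function $\tr_{\C^n}[K_g(x,x)]$ is integrable over $\Sigma_{d,t}$, with integral $\sigma_d(t)$. We pass to polar coordinates and use the homogeneity of $K_g$. With $|y|_\infty:=\max_j|y_j|$, this gives
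\[
\sigma_d(t)=\int_{S^{d-1}_+}\tr_{\C^n}[K_g(y,y)]\int_{1/|y|_\infty}^{t/|y|_\infty}\frac{\mathrm d\lambda}{\lambda}\dd y=W_g\log t .
\]
The same computation with absolute values shows that \eqref{def-W} converges absolutely.

Let $\rho(L):=\Phi_d(L)-W_g\log L$. Then \eqref{shell} reads $|\rho(tr)-\rho(r)|\leq Cr^{-s}$. Summing along the chain \eqref{chain}, we find $|\rho(L')-\rho(L)|\leq CL^{-s}$ for all $L'>L\geq1$. Hence $\rho$ has a limit $c_d$ at infinity, and $|\rho(L)-c_d|\leq CL^{-s}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The assertions about $A_{m,g,b}$, $K_g$ and $W_g$ are contained in Lemmas~\ref{lem-faces}, \ref{lem-kernel} and~\ref{lem-vertex}. The left-hand side of \eqref{main} is $\tr G_1(\Lambda_L)$. In the formula of Lemma~\ref{lem-cube} we insert Lemma~\ref{lem-faces} for $m<d$ and Lemma~\ref{lem-vertex} for $m=d$. This yields \eqref{main} with $C_{g,b}=c+\sum_{m<d}c_m+2^dc_d$. Since \eqref{main} determines $C_{g,b}$ as a limit, this number does not depend on $s$.
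\end{proof}

\end{document}
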